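\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bn}{{\bf n}}
\newcommand{\hd}{\widehat{\bf d}}
\newcommand{\hM}{\widehat M}
\newcommand{\hQ}{\widehat Q}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Representation varieties of the Hernandez-Leclerc algebra]
{Representation varieties of the Hernandez-Leclerc algebra and complete intersections}
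\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli, Feigin and Reineke realized every orbit closure of a Dynkin quiver $Q$ as an affine quotient of a representation variety of the Hernandez-Leclerc algebra. They conjectured a dimension estimate which makes this variety an irreducible complete intersection. We compute the dimension of the variety for every representation of every Dynkin quiver, and we settle the conjecture. It holds exactly for the quivers of type $A_n$ with $n\le5$, of type $D_4$, and of type $A_6$ with an oriented path of length three. In these cases the variety has rational singularities. We also determine the quivers for which it is always a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}
Fix a Dynkin quiver $Q$ and an algebraically closed field $k$ of characteristic zero. Cerulli Irelli, Feigin and Reineke \cite{CFR1} associated with $Q$ an algebra $B_Q=k\hQ/I$, and with every $kQ$-module $M$ a $B_Q$-module $\hM$. Let ${\bf d}$ and $\hd$ be the dimension vectors of $M$ and $\hM$. In \cite{CFR2} they identified $B_Q$ with an algebra of Hernandez and Leclerc \cite{HL}, and they gave two descriptions of the orbit closure $\overline{\cO_M}\subset R_{\bf d}(Q)$ as an affine quotient \cite[Theorem 1.2]{CFR2}. It is a quotient of the representation variety $R_{\hd}(B_Q)$, by a map $\pi$, and it is also a quotient of the orbit closure $\overline{\cO_{\hM}}\subset R_{\hd}(B_Q)$. Crawley-Boevey and Sauter \cite{CBS} extended both descriptions to representation-finite algebras. Related constructions for graded quiver varieties are given in \cite{LP,KS}.

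These results do not say whether the two varieties upstairs are equal, or what their singularities are. According to \cite[Conjecture 3.9]{CFR2}, one should have
\begin{equation}\label{conj}
\dim\pi^{-1}(\cO_N)\le\dim\overline{\cO_{\hM}}\ \text{ for all $N$, with equality only for $N\simeq M$.}
\end{equation}
This would make $R_{\hd}(B_Q)=\overline{\cO_{\hM}}$ a complete intersection, and a finer analysis was expected to give normality. We are not aware of earlier results on \eqref{conj}. In this paper we decide for which quivers these statements hold.

We divide the Dynkin quivers into three classes. The orientation is arbitrary unless a condition is given.
\begin{itemize}
\item {\it Class I}: type $A_n$ with $n\le 5$; type $D_4$; type $A_6$ with an oriented path of length three.
\item {\it Class II}: type $A_6$ with no oriented path of length three and no alternating subquiver of type $A_5$; type $A_7$ such that the four middle arrows form an oriented path.
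\item {\it Class III}: all other Dynkin quivers. These include all quivers of type $A_n$ with $n\ge8$, of type $D_n$ with $n\ge5$, and of type $E$.
\end{itemize}
We give $R_{\hd}(B_Q)$ the scheme structure defined by the relations of $B_Q$, and we write $kQ^*$ for the direct sum of the indecomposable injective $kQ$-modules. Our main result is:

\begin{thm}\label{main}
\begin{enumerate}
\item Let $Q$ be in class I. For every $M$ we have $R_{\hd}(B_Q)=\overline{\cO_{\hM}}$ as schemes, and this is a normal complete intersection with rational singularities.
\item Let $Q$ be in class II. For every $M$ the scheme $R_{\hd}(B_Q)$ is a reduced complete intersection of dimension $\dim\cO_{\hM}$, and its log canonical threshold in $R_{\hd}(\hQ)$ equals its codimension. For $M=(kQ^*)^r$ the number of its irreducible components tends to infinity with $r$.
\item Let $Q$ be in class III. There is a constant $c>0$ such that, for every module $M_0$ and all large $r$, the module $M=M_0\oplus(kQ^*)^r$ satisfies
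$$\dim R_{\hd}(B_Q)\ge\dim\cO_{\hM}+cr^2.$$
\end{enumerate}
In particular, \eqref{conj} holds for all $M$ if and only if $Q$ is in class I. The inequality in \eqref{conj} alone holds for all $M$ if and only if $Q$ is in class I or II.
\end{thm}

So in class I the two quotient descriptions coincide and present $\overline{\cO_M}$ as a quotient of a complete intersection with rational singularities. For every other Dynkin quiver the two descriptions differ for some $M$. A counterexample to \eqref{conj} occurs already in type $D_5$ with ${\bf d}=(1,1,1,1,1)$, see Example \ref{D5}. Note that the theorem concerns the varieties upstairs. The orbit closures $\overline{\cO_M}$ themselves have rational singularities in types $A$ and $D$ by \cite{BZ1,BZ2}.

We can also decide \eqref{conj} for each individual module. Let $\Theta$ be the set of indecomposable $kQ$-modules $U$ with $\tau^2U\neq0$, where $\tau$ is the Auslander-Reiten translate. A {\it segment} is a subset $s=\{U,\tau U,\dots,\tau^lU\}$ of $\Theta$, with $l\ge0$. Put $\lambda(s,s')=1$ if $s\cup s'$ is a segment different from $s$ and $s'$, and $\lambda(s,s')=0$ otherwise. Let $a(s,s')$ be the number of arrows of the Auslander-Reiten quiver joining $s$ and $s'$ in either direction, and set
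$$b(s,s')=2|s\cap s'|+\lambda(s,s')-\lceil a(s,s')/2\rceil .$$
Denote by $m(U)$ the multiplicity of $U$ in $M$. For a family $\bn=(n_s)$ of nonnegative integers indexed by the segments, we define
$$E_M(\bn)=\sum_s n_s\sum_{U\in s}m(\tau U)+\frac12\sum_{s,s'}b(s,s')\,n_sn_{s'}.$$
We call $\bn$ {\it admissible} if $\sum_{s:\,U\in s\cup\tau s}n_s\le\widehat d_U$ for every non-projective indecomposable $U$. There are only finitely many admissible families.

\begin{thm}\label{formula}
For every Dynkin quiver $Q$ and every $M$ we have
$$\dim R_{\hd}(B_Q)=\dim\cO_{\hM}-\min_{\bn\ {\rm admissible}}E_M(\bn).$$
The number of irreducible components of this dimension is the number of admissible $\bn$ attaining the minimum. Moreover, \eqref{conj} holds for $M$ if and only if $E_M(\bn)>0$ for all admissible $\bn\ne0$.
\end{thm}

The proof of Theorem \ref{formula} is a graded version of arguments used for quiver moment maps. The projection to half of the arrows is taken from Crawley-Boevey \cite{CB}, and the stratification of the dual variable by its Jordan type from Hausel \cite{Ha} and Mozgovoy \cite{Mo}. For the singularities we use Musta\c t\u a's criteria in terms of jet schemes \cite{Mu1,Mu2}, which Budur \cite{Bu} and Vernet \cite{Ve} applied to ungraded moment maps. Our main observation is that all jet schemes of $R_{\hd}(B_Q)$ are controlled by the modules over a single quotient $C_Q$ of $B_Q$, supported on $\Theta$. The three classes correspond to the finite, tame and wild representation types of $C_Q$.

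In Section \ref{alg} we recall the facts on $B_Q$ that we need and study an open subset of the representation variety. Section \ref{dim} contains the proof of Theorem \ref{formula}. In Section \ref{jets} we estimate the dimensions of the jet schemes. In Section \ref{class} we find the representation type of $C_Q$ and prove Theorem \ref{main}.

\section{The algebra $B_Q$ and its representation variety}\label{alg}
The quiver $\hQ$ has a vertex $U$ for each non-projective indecomposable $kQ$-module, and a vertex $[i]$ for each vertex $i$ of $Q$. It has an arrow $U\to U'$ for each arrow $U'\to U$ of the Auslander-Reiten quiver between non-projective modules. It also has arrows $[i]\to S_i$ if $i$ is not a sink, and $\tau^{-1}S_i\to[i]$ if $i$ is not a source. There are no oriented cycles. If $0\to P_U\to Q_U\to U\to0$ is a minimal projective resolution, then
$$\hM_{[i]}=M_i,\qquad \hM_U={\rm Im}\big(\Hom(Q_U,M)\to\Hom(P_U,M)\big).$$
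We use the following results.
\begin{itemize}
\item[(B1)] The algebra $B_Q$ has global dimension at most two. A minimal set of relations consists of one mesh relation
$$\sum_{U\xrightarrow{\alpha}y\xrightarrow{\beta}\tau U}\pm\,\beta\alpha=0$$
for each $U\in\Theta$ \cite[Lemma 4.10, Theorem 4.11]{CFR2}. Every arrow starting at $U\in\Theta$ occurs in this sum.
\item[(B2)] The module $\hM$ is rigid and has projective dimension at most one. If $M$ is injective, then $\hM$ is injective with socle supported on the vertices $[i]$. If $U$ is indecomposable and non-projective, there is an exact sequence $0\to\widehat{\tau U}\to I^0\to I^1\to0$, where $I^0$ is injective with socle supported on the vertices $[i]$, and $I^1$ is the indecomposable injective at the vertex $U$. See \cite[Theorem 5.6 and its proof]{CFR1} and \cite[Proof of Theorem 3.4]{CFR2}.
\item[(B3)] The map $\pi$ is induced by a restriction functor ${\rm res}$ with ${\rm res}\,\hM=M$. For every $B_Q$-module $F$, the module $\widehat{{\rm res}\,F}$ is a subquotient of $F$ \cite[Theorem 3.4]{CFR2}.
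\end{itemize}

From now on we abbreviate $d=\hd$. We write $e_X$ for the characteristic vector of a set $X$ of vertices. By (B1) and \cite{Bo}, the Euler form of $B_Q$ is
$$\langle v,w\rangle=\sum_yv_yw_y-\sum_{y\to z}v_yw_z+\sum_{U\in\Theta}v_Uw_{\tau U}.$$
Applying (B2) to the indecomposable summands of $M$, we get
\begin{equation}\label{dom}
\langle e_U,d\rangle=-m(\tau U)\le0\qquad\text{for all }U\in\Theta .
\end{equation}

Choose vector spaces $V_y$ of dimension $d_y$, and put
$$\bA=\bigoplus_{y\to z}\Hom(V_y,V_z),\qquad L=\bigoplus_{U\in\Theta}\Hom(V_U,V_{\tau U}),\qquad G_d=\prod_y{\rm GL}(V_y).$$
The relations define a quadratic map $\mu:\bA\to L$, and $R:=R_{\hd}(B_Q)$ is the scheme $\mu^{-1}(0)$. By (B2) we have $\dim\End(\hM)=\langle d,d\rangle$, so
$$D:=\dim\cO_{\hM}=\dim G_d-\langle d,d\rangle=\dim\bA-\dim L.$$
In particular, every irreducible component of $R$ has dimension at least $D$.

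We say that a representation $S$ of $\hQ$ is {\it $\Theta$-stable} if the map $S_U\to\bigoplus_{U\to y}S_y$ is injective for every $U\in\Theta$. Equivalently, $S$ has no nonzero subrepresentation supported on $\Theta$.

\begin{lem}\label{surj}
Let $A=k[\ve]/(\ve^p)$ with $p\ge1$. Let $S$ and $F$ be representations of $\hQ$ in finitely generated $A$-modules. Assume that $S$ is $\Theta$-stable and that all $F_y$ are free. Then the map
$$\partial:\bigoplus_{y\to z}\Hom_A(S_y,F_z)\longrightarrow\bigoplus_{U\in\Theta}\Hom_A(S_U,F_{\tau U})$$
given by $\partial(\xi)_U=\sum_{U\xrightarrow{\alpha}y\xrightarrow{\beta}\tau U}\pm(F_\beta\xi_\alpha+\xi_\beta S_\alpha)$ is surjective.
\end{lem}
\begin{proof}
Let $(\eta_U)$ lie in the target. Order the vertices of $\hQ$ so that all arrows increase. We define the maps $\xi_\beta$ by induction on the end vertex $z$ of $\beta$. If $z\notin\tau\Theta$, we put $\xi_\beta=0$. If $z=\tau U$ with $U\in\Theta$, we have to solve
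$$\sum\pm\,\xi_\beta S_\alpha=\eta_U-\sum\pm\,F_\beta\xi_\alpha,$$
where the right hand side is already defined. A solution exists because $(S_\alpha)_\alpha:S_U\to\bigoplus_yS_y$ is injective and $F_{\tau U}$ is an injective $A$-module.
\end{proof}

Let $R^\circ\subset R$ be the open subscheme of $\Theta$-stable representations. The argument for irreducibility in the next lemma is the standard one for modules of projective dimension at most one, compare \cite{BS}.

\begin{lem}\label{open}
The scheme $R^\circ$ is smooth and irreducible of dimension $D$. It contains $\cO_{\hM}$ as a dense open subset.
\end{lem}
\begin{proof}
Let $F\in R^\circ$. For $p=1$ and $S=F$, the map $\partial$ is the differential of $\mu$ at $F$. Hence $R^\circ$ is smooth of pure dimension $D$. By (B2) it contains $\cO_{\hM}$. Thus this orbit is open in $R^\circ$, and its closure is the only irreducible component of $R$ containing it.

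For a $B_Q$-module $F'$, the standard projective resolution of $F$ shows that $\Ext^2(F,F')$ embeds into the cokernel of the map $\partial$ for the pair $(F,F')$. So $F$ has projective dimension at most one. Choose projective resolutions
$$0\to P_1\to P_0\to F\to0,\qquad 0\to P_1'\to P_0'\to\hM\to0.$$
The dimension vectors of the indecomposable projectives are linearly independent, so $P_0\oplus P_1'\simeq P_0'\oplus P_1$. Therefore both $F$ and $\hM$ are cokernels of injective homomorphisms $f:P_1\oplus P_1'\to P_0\oplus P_1'$. The pairs consisting of such an $f$ and a graded linear isomorphism ${\rm Coker}\,f\to\bigoplus_yV_y$ form an irreducible variety. Its image in $R$ contains $F$ and $\cO_{\hM}$. Hence $F\in\overline{\cO_{\hM}}$.
\end{proof}

\begin{cor}\label{equiv}
The inequality in \eqref{conj} holds for all $N$ if and only if $\dim R=D$. The full statement \eqref{conj} holds if and only if $R$ is irreducible, that is, if and only if $R=\overline{\cO_{\hM}}$ as sets.
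\end{cor}
\begin{proof}
The variety $R$ is the disjoint union of the finitely many sets $\pi^{-1}(\cO_N)$, and (B3) gives $\pi^{-1}(\cO_M)=\cO_{\hM}$. Both claims follow, since all components of $R$ have dimension at least $D$ and $\overline{\cO_{\hM}}$ is one of them.
\end{proof}

\section{The dimension formula}\label{dim}
We partition the vertices of $\hQ$ into {\it rows}. The non-projective modules in one $\tau$-orbit form a row, and each vertex $[i]$ forms a row by itself. No arrow joins two vertices of the same row.

Fix a total order on the rows. Write $\bA=\bA_+\oplus\bA_-$, according to whether an arrow goes to a larger or to a smaller row. Every path $U\to y\to\tau U$ contains one arrow of each kind, so $\mu:\bA_+\times\bA_-\to L$ is bilinear. The trace identifies $L^*$ with $\bigoplus_{U\in\Theta}\Hom(V_{\tau U},V_U)$. For $\varphi\in L^*$, let $\rho(\varphi)$ be the rank of the bilinear form $\varphi\circ\mu$ on $\bA_+\times\bA_-$. It is half the rank of $\varphi\circ\mu$ as a quadratic form on $\bA$.

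The space $L^*$ is the representation space of a disjoint union of equioriented quivers of type $A$, one for each row. So it has finitely many $G_d$-orbits $\cO_\varphi$, and $\rho$ is constant on each of them.

\begin{prop}\label{dual}
We have $\dim R=D-\min_\varphi\,(\rho(\varphi)-\dim\cO_\varphi)$. The number of irreducible components of this dimension is the number of orbits attaining the minimum.
\end{prop}
\begin{proof}
Consider the variety
$$Z=\{(x,\varphi)\in\bA_+\times L^*:\ \varphi\circ\mu(x,-)=0\}.$$
Over the locus where $\mu(x,-):\bA_-\to L$ has rank $j$, the varieties $R$ and $Z$ are vector bundles of ranks $\dim\bA_--j$ and $\dim L-j$. Hence $\dim R=\dim Z+\dim\bA_--\dim L$, and $R$ and $Z$ have the same number of components of maximal dimension. On the other hand, the preimage of $\cO_\varphi$ in $Z$ is a vector bundle of rank $\dim\bA_+-\rho(\varphi)$ over $\cO_\varphi$. These finitely many irreducible sets partition $Z$, and the claims follow.
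\end{proof}

A {\it string} is a nonempty set of consecutive vertices in one row. The orbits in $L^*$ correspond to the decompositions $d=\sum_Xn_Xe_X$ into strings. For a string $X$ put $X^\circ=\{U\in X:\tau U\in X\}$. The map $X\mapsto X^\circ$ is a bijection from the strings with at least two elements to the segments, with inverse $s\mapsto s\cup\tau s$. The multiplicities of the one-element strings are determined by the others. Thus the orbits correspond bijectively to the admissible families $\bn$.

\begin{prop}\label{energy}
If $\cO_\varphi$ corresponds to $\bn$, then $\rho(\varphi)-\dim\cO_\varphi=E_M(\bn)$.
\end{prop}
\begin{proof}
For strings $X,Y$, let $a(X,Y)$ be the number of arrows of $\hQ$ joining them. If there are any, they form a single oriented path which alternates between $X$ and $Y$.

Choose bases of the spaces $V_y$ adapted to a decomposition of $\varphi$ into strings. Then the quadratic form $\varphi\circ\mu$ splits into summands in disjoint sets of variables, one for each unordered pair of string summands. The summand for a pair of types $X,Y$ is
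$$\pm z_1z_2\pm z_2z_3\pm\dots\pm z_{a-1}z_a,\qquad a=a(X,Y),$$
where the $z_j$ are the matrix entries along the path. It has rank $2\lfloor a/2\rfloor$. Let $h(X,Y)\in\{0,1\}$ be the dimension of the space of homomorphisms between the indecomposable type $A$ representations given by $X$ and $Y$. Then
$$\rho(\varphi)=\frac12\sum_{X,Y}n_Xn_Y\lfloor a(X,Y)/2\rfloor,\qquad
\dim\cO_\varphi=\sum_{X,Y}n_Xn_Y\big(|X\cap Y|-h(X,Y)\big).$$

Put $g(X,Y)=-\langle e_{X^\circ},e_Y\rangle$, and let $b(X^\circ,Y^\circ)=0$ if one of the arguments is empty. We claim that
\begin{equation}\label{pair}
\lfloor a(X,Y)/2\rfloor-2|X\cap Y|+h(X,Y)+h(Y,X)=g(X,Y)+g(Y,X)+b(X^\circ,Y^\circ).
\end{equation}

Suppose first that $X$ and $Y$ lie in different rows, and let $a=a(X,Y)$. If $a\le1$, both sides vanish. If $a\ge2$, then $g(X,Y)+g(Y,X)$ counts the subpaths of length two in the path between $X$ and $Y$, so it equals $a-1$. The arrows joining $X^\circ$ and $Y^\circ$ are all but the last two arrows of this path. So \eqref{pair} reads $\lfloor a/2\rfloor=a-1-\lceil(a-2)/2\rceil$, which is true.

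Now let $X$ and $Y$ lie in the same row. If they are disjoint, both sides vanish. Otherwise put $l=|X\cap Y|$. Let $\kappa\in\{0,1,2\}$ be the number of ends at which $X$ and $Y$ differ. Let $\lambda=1$ if neither string contains the other, and $\lambda=0$ otherwise. Then
\begin{gather*}
h(X,Y)+h(Y,X)=2-\kappa+\lambda,\qquad g(X,Y)+g(Y,X)=-4(l-1)-\kappa,\\
b(X^\circ,Y^\circ)=2(l-1)+\lambda .
\end{gather*}
Both sides of \eqref{pair} are thus equal to $2-2l-\kappa+\lambda$.

We multiply \eqref{pair} by $n_Xn_Y/2$ and sum over all ordered pairs. By \eqref{dom},
$$\sum_Yn_Y\,g(X,Y)=-\langle e_{X^\circ},d\rangle=\sum_{U\in X^\circ}m(\tau U),$$
so the right hand side of the sum is $E_M(\bn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The first two statements follow from Propositions \ref{dual} and \ref{energy}. We have $E_M(0)=0$, and all components of $R$ have dimension at least $D$. Hence $R$ is irreducible if and only if $\bn=0$ is the only admissible family attaining the minimum. It remains to apply Corollary \ref{equiv}.
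\end{proof}

For $v\in\bZ^\Theta$ we put $q(v)=\langle v,v\rangle$, and we define $\tau v$ by $(\tau v)_{\tau U}=v_U$. A vector $v\in\bN^\Theta$ defines a family of one-element segments, with $n_{\{U\}}=v_U$. We denote this family again by $v$. The definitions give:

\begin{cor}\label{single}
A vector $v\in\bN^\Theta$ is admissible if and only if $v+\tau v\le d$, and
$$E_M(v)=q(v)+\sum_{U\in\Theta}v_U\,m(\tau U).$$
\end{cor}

\section{Jet schemes}\label{jets}
Let $C_Q$ be the quotient of $B_Q$ by the idempotents of all vertices outside $\Theta$. Its modules are the $B_Q$-modules supported on $\Theta$. We use the word tame in the wide sense: the indecomposable modules of each dimension occur in finitely many algebraic families, each parametrized by the affine line or by a point.

For $\ell\in\bN^\Theta$, let $\mathcal N_\ell$ be the variety of pairs $(T,\theta)$, where $T\in R_\ell(C_Q)$ and $\theta$ is a nilpotent endomorphism of $T$. The following lemma refines the usual bound for module varieties of tame algebras \cite{Pe}.

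\begin{lem}\label{nil}
Let $\ell\neq0$. If $C_Q$ is tame, then $\dim\mathcal N_\ell\le\dim G_\ell$. If $C_Q$ is representation-finite, then $\dim\mathcal N_\ell<\dim G_\ell$.
\end{lem}
\begin{proof}
There are finitely many families $(T_y)_{y\in Y}$ in $R_\ell(C_Q)$ which together meet all orbits and have the following property: for some $c\ge1$ depending on the family, each $T_y$ is a direct sum of $c$ nonzero modules, and $\dim Y\le c$. In the representation-finite case we may take $\dim Y=0$. After subdividing $Y$, we can assume that $e=\dim\End(T_y)$ is constant on $Y$.

The nilpotent elements of a matrix algebra of size $j$ have codimension $j$. Passing to $\End(T_y)/\rad\End(T_y)$, we see that the nilpotent endomorphisms of $T_y$ form a variety of dimension at most $e-c$. Hence the triples $(g,y,\theta)$ with $g\in G_\ell$, $y\in Y$ and $\theta\in\End(T_y)$ nilpotent form a variety of dimension at most $\dim G_\ell+\dim Y+e-c$.

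Consider the map $(g,y,\theta)\mapsto(gT_y,g\theta g^{-1})$ to $\mathcal N_\ell$. Its fibre through $(g,y,\theta)$ contains a free orbit of ${\rm Aut}(T_y)$, which has dimension $e$. So the image has dimension at most $\dim G_\ell+\dim Y-c$. These images cover $\mathcal N_\ell$.
\end{proof}

For $p\ge1$, let $J_p$ be the jet scheme parametrizing the points of $R$ with values in $A=k[\ve]/(\ve^p)$. Thus $J_1=R$.

\begin{thm}\label{jetthm}
If $C_Q$ is tame, then $J_p$ has pure dimension $pD$ for all $M$ and all $p$. If $C_Q$ is representation-finite, then $J_p$ is moreover irreducible.
\end{thm}
\begin{proof}
The scheme $J_p$ is cut out by $p\dim L$ equations in an affine space of dimension $p\dim\bA$. So all its components have dimension at least $pD$.

A point of $J_p$ is a representation $F$ of $\hQ$ on the free $A$-modules $V_y\otimes A$ which satisfies the relations. Let $t(F)$ be the largest subrepresentation of $F$ supported on $\Theta$. It is stable under $\ve$, and $F/t(F)$ is $\Theta$-stable. We partition $J_p$ into finitely many constructible sets $J_p^\ell$, according to the dimension vector $\ell$ of $t(F)$ over $k$.

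If $t(F)=0$, then $F/\ve F\simeq\ve^{p-1}F$ is $\Theta$-stable. Thus $J_p^0$ lies in the open subscheme of jets of $R^\circ$. By Lemma \ref{open}, this subscheme is irreducible of dimension $pD$.

Now let $\ell\neq0$. Consider the variety $W$ of tuples $(T,\theta,\iota,F)$ such that $(T,\theta)\in\mathcal N_\ell$, $F\in J_p$, and $\iota:T\to F$ is an injective homomorphism with $\iota\theta=\ve\iota$ and with $\Theta$-stable cokernel $S$. We bound its dimension by choosing the data in turn. We use that $\dim_k\Hom_A(X,A)=\dim_kX$ for every finitely generated $A$-module $X$.

Fix $(T,\theta)$. We may assume $\theta^p=0$, so the spaces $T_y$ are $A$-modules. Then $\iota$ lies in the vector space $\bigoplus_y\Hom_A(T_y,V_y\otimes A)$, which has dimension $\sum_y\ell_yd_y$.

Fix also $\iota$, and thereby the $A$-modules $S_y={\rm Coker}\,\iota_y$. The $A$-linear representations $F$ of $\hQ$ for which $\iota$ is a homomorphism form an affine space over $\bigoplus_{y\to z}\Hom_A(S_y,V_z\otimes A)$. For such an $F$ the map $\mu(F)$ vanishes on $\iota(T)$, because $T$ satisfies the relations. So $\mu$ is a morphism from this affine space to $\bigoplus_{U\in\Theta}\Hom_A(S_U,V_{\tau U}\otimes A)$. Its differential at $F$ is the map $\partial$ of Lemma \ref{surj}, and it is surjective when $S$ is $\Theta$-stable. Therefore the possible $F$, if there are any, form a variety of dimension
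$$\sum_{y\to z}(pd_y-\ell_y)d_z-\sum_{U\in\Theta}(pd_U-\ell_U)d_{\tau U}=pD+\langle\ell,d\rangle-\sum_y\ell_yd_y .$$

Altogether, $\dim W\le\dim\mathcal N_\ell+pD+\langle\ell,d\rangle$. The projection $W\to J_p$ has image $J_p^\ell$, and the group $G_\ell$ acts freely on its fibres. Hence
$$\dim J_p^\ell\le pD+\langle\ell,d\rangle+\dim\mathcal N_\ell-\dim G_\ell .$$
We have $\langle\ell,d\rangle\le0$ by \eqref{dom}. By Lemma \ref{nil}, the right hand side is at most $pD$ in the tame case, and it is less than $pD$ in the representation-finite case. This proves both claims.
\end{proof}

We recall two theorems of Musta\c t\u a. An integral local complete intersection has rational singularities if and only if all its jet schemes are irreducible \cite[Theorem 0.1]{Mu1}. The log canonical threshold of $R$ in $\bA$ equals $\dim\bA-\sup_p(\dim J_p)/p$ \cite[Corollary 0.2]{Mu2}.

\begin{cor}\label{sing}
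If $C_Q$ is tame, then $R$ is a reduced complete intersection of dimension $D$, and its log canonical threshold in $\bA$ equals its codimension. If $C_Q$ is representation-finite, then $R=\overline{\cO_{\hM}}$, and this variety is normal with rational singularities.
\end{cor}
\begin{proof}
The case $p=1$ of Theorem \ref{jetthm} shows that $R$ is a complete intersection, hence Cohen-Macaulay. The fibres of $J_2\to R$ are the tangent spaces. So the preimage of the singular locus $R^{\rm sing}$ has dimension at least $\dim R^{\rm sing}+D+1$. In the tame case this number is at most $2D$, so $R$ is generically smooth and thus reduced. In the representation-finite case it is less than $2D$, so $R$ is normal by Serre's criterion. The remaining claims follow from Corollary \ref{equiv} and Musta\c t\u a's theorems.
\end{proof}

\section{The classification}\label{class}
Choose a height function $\xi$ on $Q$, so that $\xi_j=\xi_i-1$ for each arrow $i\to j$. We place the module $\tau^{-l}P_i$ at the point $(i,\xi_i+2l)$. The arrows of the Auslander-Reiten quiver are then $(i,t)\to(j,t+1)$ for adjacent $i$ and $j$. Let $h$ be the Coxeter number, and let $i\mapsto i^*$ be the involution given by the longest element of the Weyl group. The $\tau$-orbit of $P_i$ ends with the injective module at $(i,\xi_{i^*}+h-2)$. Hence
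\begin{equation}\label{theta}
\Theta=\{(i,t):\ t\equiv\xi_i \bmod 2,\quad \xi_i+4\le t\le\xi_{i^*}+h-2\}.
\end{equation}
In this section, row $i$ means the set of all $t$ with $(i,t)\in\Theta$. The set $\Theta$ is convex in $\bZ Q$, and $C_Q$ is given by the mesh relations on it. Its Tits form is
$$q(v)=\sum_{i,t}v(i,t)^2-\sum_{(i,t)\to(j,t+1)}v(i,t)v(j,t+1)+\sum_{i,t}v(i,t)v(i,t+2).$$
Passing to the opposite quiver changes $\Theta$ by a map $(i,t)\mapsto(i^*,{\rm const}-t)$. This preserves $q$, and it also preserves the class of $Q$.

\begin{lem}\label{tits}
Let $Q$ be of type $A$, with its vertices numbered consecutively.
\begin{enumerate}
\item $C_Q$ is representation-finite if and only if $q(v)>0$ for all $0\ne v\in\bN^\Theta$. It is tame if and only if $q(v)\ge0$ for all $v\in\bN^\Theta$.
\item If each connected component of $\Theta$ meets at most four rows, then $C_Q$ is representation-finite. If each meets at most five rows, then $C_Q$ is tame.
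\end{enumerate}
\end{lem}
\begin{proof}
For strongly simply connected algebras, the two criteria in (1) are theorems of Bongartz \cite{Bo} and of Br\"ustle, de la Pe\~na and Skowro\'nski \cite[Main Theorem]{BPS}. By \cite[Theorem 4.1]{Sk}, it is enough to check the separation condition for each convex subset $\Sigma\subset\Theta$. That is, for each $x\in\Sigma$, distinct indecomposable summands of the radical of the projective $\Sigma$-module at $x$ must be supported on distinct components of the quiver obtained by deleting $x$ and its predecessors in $\hQ$.

Let $x=(i,t)$. The radical is generated at those of the vertices $(i\pm1,t-1)$ which lie in $\Sigma$. It can be decomposable only if both lie in $\Sigma$ and $\tau x\notin\Sigma$. In that case, by convexity, every vertex of $\Sigma$ in row $i$ is $x$ or a predecessor of $x$ in $\hQ$. Deleting these vertices separates $(i-1,t-1)$ from $(i+1,t-1)$. This proves (1).

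In (2), each block of $C_Q$ is a finite quotient of the mesh category of $\bZ A_4$ or of $\bZ A_5$. These categories are the Galois coverings of the preprojective algebras of types $A_4$ and $A_5$. The first is locally representation-finite and the second is tame, see \cite[Proposition 3.3 and Section 9]{GLS}. The ground field there is $\mathbb C$, but by (1) the conclusion does not depend on $k$.
\end{proof}

The {\it hexagon} with centre $(i,t)$ is the vector $\delta$ with value $2$ at $(i,t)$, value $1$ at the four points $(i\pm1,t\pm1)$ and at the two points $(i\pm2,t)$, and value $0$ elsewhere. If $e$ is the characteristic vector of one of the four points $(i\pm3,t\pm1)$, then
\begin{equation}\label{hex}
q(\delta)=10-12+2=0,\qquad q(2\delta+e)=-1 .
\end{equation}

\begin{prop}\label{types}
\begin{enumerate}
\item If $Q$ is in class I, then $C_Q$ is representation-finite.
\item If $Q$ is in class II, then $C_Q$ is tame, and $q(v)=0$ for some $0\ne v\in\bN^\Theta$.
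\item If $Q$ is in class III, then $q(v)<0$ for some $v\in\bN^\Theta$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Types $D$ and $E$.} In type $D_4$ we have $h=6$ and $i^*=i$. Each row has one element, and $C_Q$ is the path algebra of a quiver of type $D_4$.

In the other cases $h\ge8$. Normalize $\xi_c=0$ at the branch vertex $c$. By \eqref{theta}, $\Theta$ contains $(c,4)$, $(c,6)$ and the three points $(j,5)$ with $j$ adjacent to $c$. Let $\delta$ be the characteristic vector of these five points. Then $q(\delta)=5-6+1=0$. Choose a vertex $l$ at distance two from $c$. If $h\ge10$, then row $l$ contains $6$. In type $D_5$ it equals $\{\xi_l+4,\xi_l+6\}$ with $\xi_l\in\{-2,0,2\}$, so it contains $4$ or $6$. The characteristic vector $e$ of such a point satisfies $q(2\delta+e)=-1$.

\smallskip
In type $A_n$ we have $h=n+1$ and $i^*=n+1-i$.

\smallskip
{\it Type $A_n$ with $n\le5$.} Lemma \ref{tits}(2) gives finite type unless $n=5$ and all five rows are nonempty. In that case \eqref{theta} forces $\xi_i=\xi_{6-i}$ for all $i$. Each row then has one element, and $C_Q$ is the path algebra of a quiver of type $A_5$.

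\smallskip
{\it Type $A_6$.} Number the vertices so that $3\to4$, and put $\xi_3=-4$, $\xi_4=-5$. Row $3$ is $\{0\}$ and row $4$ is $\{-1,1\}$. Up to passing to the opposite quiver and renumbering, there are three cases.

(a) $2\to3\to4\to5$. Then $Q$ is in class I. Row $2$ is empty, so Lemma \ref{tits}(2) gives finite type.

(b) $2\leftarrow3\to4\leftarrow5$. Row $2$ is $\{-1,1\}$, row $5$ is $\{0\}$, and row $1$ contains $0$. So $\Theta$ supports the hexagon with centre $(3,0)$. Row $6$ is contained in $\{-1,1\}$, and it is empty exactly when $Q$ is
$$1\leftarrow2\leftarrow3\to4\leftarrow5\leftarrow6.$$
This quiver is in class II, and $C_Q$ is tame by Lemma \ref{tits}(2). The other three quivers contain an alternating $A_5$, so they are in class III, and \eqref{hex} applies.

(c) $2\to3\to4\leftarrow5$. Row $2$ is $\{1\}$ and row $5$ is $\{0,2\}$. Put $x=v(5,0)$ and $y=v(5,2)$. The table lists the remaining rows and the minimum of $q$ over the other seven variables, taken over the real numbers.
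$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\text{end arrows}&\text{row }1&\text{row }6&\gamma&\sigma&\min q\\ \hline
1\to2,\ 5\to6&\emptyset&\{-1,1,3\}&\frac13&\frac18(3x^2+2xy+3y^2)&\frac1{40}(x+3y)^2\\
1\to2,\ 5\leftarrow6&\{2\}&\{1,3\}&\frac38&\frac13(x^2+xy+y^2)&\frac14y^2\\
1\leftarrow2,\ 5\to6&\{0\}&\{-1,1\}&\frac38&\frac13(x^2+xy+y^2)&\frac14y^2\\
1\leftarrow2,\ 5\leftarrow6&\{0,2\}&\{1\}&\frac25&\frac14(x+y)^2&\frac1{28}(x-3y)^2
\end{array}
$$
To obtain the last column, put $u=v(4,-1)$, $u'=v(4,1)$ and $w=x+y/2$. Completing squares, the terms of $q$ involving rows $1,2,3$ have minimum $-\gamma(u+u')^2$, and those involving row $6$ have minimum $-\sigma$. The remaining terms add up to
$$x^2+xy+\tfrac34y^2+\tfrac34(u+u')^2-w(u+u')+\tfrac14(u'-u-y)^2.$$
Hence $\min q=x^2+xy+\frac34y^2-w^2/(3-4\gamma)-\sigma$, which gives the stated values. At each step the form in the eliminated variables is positive definite, so the minimum is attained at a unique point.

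Thus $q\ge0$ in all four cases, and $C_Q$ is tame by Lemma \ref{tits}(1). The first two quivers are in class I. Let $v\in\bN^\Theta$ satisfy $q(v)=0$. For the first quiver we get $x=y=0$. For the second we get $y=0$, and at the minimum $v(6,3)=(y-x)/3$, so again $x=0$. In both cases $v=0$, and $C_Q$ is representation-finite. The last two quivers are in class II. For them $q$ vanishes on the following vectors, listed by rows:
$$(1;\,2;\,3;\,2,2;\,3,0;\,1,1)\qquad\text{and}\qquad(1,1;\,3;\,4;\,2,3;\,3,1;\,2).$$

\smallskip
{\it Type $A_7$.} Put $\eta_i=\xi_i+5$ and normalize $\eta_4=0$. Row $i$ runs from $\eta_i-1$ to $\eta_{8-i}+1$.

Suppose that $\eta_3=\eta_5$, so that $Q$ is in class III. By passing to the opposite quiver and renumbering, we can assume $\eta_3=\eta_5=1$ and $\eta_1\le\eta_7$. Then $\Theta$ supports the hexagon with centre $(4,1)$. Row $1$ contains $\eta_1\pm1$, where $\eta_1\in\{-1,1,3\}$. So it contains $0$ or $2$, and \eqref{hex} applies.

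Otherwise we can assume $\eta_3=1$ and $\eta_5=-1$. Then $\Theta$ supports the hexagon with centre $(5,0)$. Row $2$ is contained in $\{-1,1\}$. It is empty exactly when $\eta_2=2$ and $\eta_6=-2$, that is, when $Q$ is in class II. In that case $C_Q$ is tame by Lemma \ref{tits}(2). In the remaining cases \eqref{hex} applies.

\smallskip
{\it Type $A_n$ with $n\ge8$.} By \eqref{theta}, deleting an end vertex of $Q$ replaces $\Theta$ by a subset and $q$ by its restriction. So it suffices to treat $n=8$, and we can assume that both subquivers of type $A_7$ are in class II. After renumbering we then have $2\to3\to\dots\to7$, and we take $\xi_i=-i$ for $2\le i\le7$. For these $i$, row $i$ runs from $4-i$ to $i-2$. So $\Theta$ supports the hexagon with centre $(5,1)$. Since $\xi_8\le-6$ and $\xi_1\ge-3$, row $8$ contains $0$, and \eqref{hex} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
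Part (1) and the first assertion of part (2) follow from Proposition \ref{types} and Corollary \ref{sing}.

Let $Q$ be in class II or III, and let $v$ be the vector given by Proposition \ref{types}. Denote by $K$ the largest entry of $v+\tau v$. Take $M=M_0\oplus(kQ^*)^r$. Since $\widehat{kQ^*}_U=\Hom(P_U,kQ^*)\neq0$, we have $d_U\ge r$ for every non-projective indecomposable $U$. By Corollary \ref{single}, the vector $jv$ is admissible for all integers $0\le j\le r/K$. No module $\tau U$ is injective, so
$$E_M(jv)=j^2q(v)+jK',$$
where $K'\ge0$ depends only on $v$ and $M_0$, and $K'=0$ for $M_0=0$.

In class II take $M_0=0$. Then $E_M(jv)=0$ for all these $j$. As $\dim R=D$, Theorem \ref{formula} shows that $R$ has more than $r/K$ irreducible components.

In class III take $j=\lfloor r/K\rfloor$. Theorem \ref{formula} gives $\dim R-D\ge j^2-jK'$, which is at least $r^2/(2K^2)$ for large $r$.

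The last statements of the theorem follow from Corollary \ref{equiv}.
\end{proof}

\begin{example}\label{D5}
Let $Q$ be the quiver of type $D_5$ with arrows $1\to2\to3$, $4\to3$ and $5\to3$. Let $M$ be the indecomposable injective module at the vertex $3$. Its dimension vector is $(1,1,1,1,1)$. Here $d_U$ is the number of indecomposable summands of $P_U$, so $d_U\ge1$ for all $U$.

Let $\delta$ and $e$ be the vectors used for type $D$ in Proposition \ref{types}. The only entry of $\delta+\tau\delta$ larger than $1$ is the entry $2$ at $U=\tau^{-2}P_3$. This module has dimension vector $(1,2,2,1,1)$ and $P_U=P_3^2$, so $d_U=2$. Hence $\delta$ is admissible and $E_M(\delta)=0$. Therefore $R_{\hd}(B_Q)$ is reducible, and \eqref{conj} fails. For $M\oplus M$ the vector $2\delta+e$ is admissible and has value $-1$, so even the inequality in \eqref{conj} fails.
\end{example}

\begin{rem}
For the modules in Theorem \ref{main}(3), the variety $R_{\hd}(B_Q)$ is a cone with irreducible components of different dimensions. In particular, it is not Cohen-Macaulay. Outside class I we do not determine whether the single component $\overline{\cO_{\hM}}$ is always normal.
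\end{rem}

\end{document}
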